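\documentclass[reprint,amsmath,amssymb,aps]{revtex4-1}
\usepackage{amsthm}
\usepackage{hyperref}
\usepackage{enumerate}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\DeclareMathOperator{\Tr}{Tr}
\newcommand{\F}{\mathcal{F}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\Herm}{\mathrm{Herm}}
\begin{document}
\title{Which quantum resource theories have optimization free measures?}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We classify the convex resource theories in which the \emph{Tsallis relative entropy} distance to the free states is given by a closed expression $\Tr[\Phi(\rho^a)^{1/a}]$, with $\Phi$ a positive linear map. For every order $0<a<2$ they are exactly the theories with a linear \emph{resource destroying map}, which need be neither unital nor completely positive. At $a=2$ the class is strictly larger. It consists of the invertibly filtered Jordan algebras and includes the theory of superposition, which has no linear resource destroying map. The measure is given explicitly in both cases. For $a<2$ its R\'enyi form is additive if and only if the map is completely positive. In dimension three or more, no other quantum version of the R\'enyi divergence satisfies the identity on which these expressions rest.
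\end{abstract}
\maketitle

\section{Introduction}
A quantum state becomes a \emph{resource} when it cannot be prepared with the operations at our disposal. Entanglement, coherence and athermality are familiar examples \cite{CG}, and \emph{imaginarity} \cite{HG} and \emph{superposition} \cite{TKEP} are more recent ones. In each case the resource can be quantified by the distance to the set $\F$ of free states, at the price of a minimization over $\F$.

Sometimes the minimization can be done once and for all. Gour, Marvian and Spekkens \cite{GMS} did it for the relative entropy when $\F$ is the image of a unital idempotent channel. Zhao and Yu \cite{ZY} treated a Tsallis based distance in the theory of coherence. Kollas \cite{Kollas} extended their formula to all unital idempotent channels and asked what happens beyond them, naming athermality and imaginarity. The most general formula we know of is due to Yoeli and Gour \cite{YG}, who removed unitality for idempotent channels with a full rank fixed state and showed that the resulting R\'enyi measures are additive. These results all assume complete positivity, and they give sufficient conditions only.

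In this letter we give necessary and sufficient conditions. Theorem~\ref{t1} extends the closed expression to every linear resource destroying map. Our main result, Theorem~\ref{t2}, is the converse: an expression of this type at a single order $a<2$ forces such a map to exist. Theorem~\ref{t3} settles the remaining order $a=2$, where further theories can be solved. Theorem~\ref{t4} identifies the class of \cite{YG} as the additive part of ours for $a<2$, and Theorem~\ref{t5} singles out the distance. We then turn to particular resources.

Several ingredients have precedents. The relation between positive projections and Jordan algebras goes back to Effros and St{\o}rmer \cite{ES}, and their structure, including weighted projections like the one in Theorem~\ref{t1}, is developed in \cite{LW,JL}. For probability distributions, Nagaoka \cite{Nagaoka} characterized the mixture families that are also exponential or $\alpha$-families. The geometric step of Theorem~\ref{t2} is a quantum counterpart of his result. His proof uses commutativity, and classically no order is exceptional. The geometric step of Theorem~\ref{t3} is Jensen's characterization of linear families of matrices whose inverses form a linear family \cite{Jensen}.

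The Hilbert space is $\mathbb{C}^d$ throughout, and $\Herm$ is the real space of Hermitian matrices with inner product $\Tr XY$. The subscripts $+$ and $++$ select the positive semidefinite and positive definite elements of a set. Powers and logarithms are taken on the support, and $\bar P=I-P$.

\section{Quantum resource theories}
Let $\F$ be a compact convex set of states, $\C$ the cone it generates and $\V$ its real span. Convexity is unavoidable if $\F$ is to be the zero set of a convex measure. We assume that $\F$ contains a full rank state, which can be arranged by restricting to the joint support of the free states.

For $a\in(0,1)\cup(1,2]$ put $s=1-a$ and $T_a(\rho|\sigma)=\Tr\rho^a\sigma^s$. The Tsallis based distance of \cite{ZY} and the Petz--R\'enyi divergence are
\begin{equation*}
\tilde S_a=\frac{T_a^{1/a}-1}{a-1},\qquad D_a=\frac{\log T_a}{a-1}.
\end{equation*}
At $a=1$, where $s=0$, both are defined as $\Tr\rho(\log\rho-\log\sigma)$. For $a\geq1$ they are infinite unless the support of $\sigma$ contains that of $\rho$. They are lower semicontinuous, nonnegative, and zero only for $\rho=\sigma$. Each is an increasing function of the other, so they select the same closest free states. We study
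\begin{equation*}
\mu_a(\rho)=\min_{\sigma\in\F}\tilde S_a(\rho|\sigma),\qquad N_a=1+(a-1)\mu_a .
\end{equation*}

This is a resource measure for every $\F$. For $a=1$ the argument is that of \cite{VP}. For $a\neq1$, minimizing over the trace of $\omega$ shows that
\begin{equation*}
\mu_a(\rho)=\min_{\omega\in\C}\frac{T_a(\rho|\omega)-a\Tr\rho-s\Tr\omega}{a(a-1)}.
\end{equation*}
The function being minimized is homogeneous and additive over direct sums. It is also jointly convex and does not increase under channels \cite{Petz}. Hence $\mu_a$ is convex. If the Kraus operators of a channel satisfy $\Lambda_i\C\Lambda_i^\dagger\subseteq\C$, applying $X\mapsto\bigoplus_i\Lambda_iX\Lambda_i^\dagger$ gives strong monotonicity, $\sum_ip_i\mu_a(\rho_i)\leq\mu_a(\rho)$, where $p_i\rho_i=\Lambda_i\rho\Lambda_i^\dagger$.

A linear \emph{resource destroying map} \cite{LHL,Gour} is a linear map $\E$ that sends every state into $\F$ and fixes every free state. Equivalently, $\E$ is positive, trace preserving and idempotent, and $\F$ is the image of the state space.

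To describe these maps we use \emph{Jordan algebras}, by which we mean subspaces $\J\subseteq\Herm$ that contain $I$ and are closed under squaring. If $x,y\in\J$, then $\J$ contains $xy+yx$, $xyx$ and every real function of $x$. In particular $\J$ is spanned by its projections.

The orthogonal projection $\Pi$ onto $\J$ is unital and trace preserving. It is also positive: if $X\geq0$, the negative part $y_-$ of $\Pi(X)$ satisfies $-\Tr y_-^2=\Tr Xy_-\geq0$. For $x\in\J$ the map $X\mapsto xXx$ is self-adjoint and preserves $\J$, so
\begin{equation}\label{mod}
\Pi(xXx)=x\Pi(X)x .
\end{equation}
The next lemma recognizes a Jordan algebra from the boundary of a cone.

\begin{lemma}\label{l1}
Let $\mathcal P$ be the set of support projections of the elements of $\V_+$, and suppose that $\bar P\V\bar P\subseteq\V$ for all $P\in\mathcal P$. Then $\J=\mathrm{span}\,\mathcal P$ is a Jordan algebra, some $\tau\in\V_{++}$ commutes with $\J$, and $\V=\tau\J$ for every such $\tau$.
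\end{lemma}
\begin{proof}
Let $P\in\mathcal P$. Compressing an element of $\V_{++}$ by $\bar P$ shows that $\bar P\in\mathcal P$, so also $P\V P\subseteq\V$. Therefore $\V$ is invariant under the unitary conjugation
\begin{equation*}
X\mapsto(P-\bar P)X(P-\bar P)=2PXP+2\bar PX\bar P-X .
\end{equation*}
The state of largest determinant in $\V$ has full rank, and it is unique because $\log\det$ is strictly concave. It is thus fixed by these conjugations and commutes with $\J$.

Now let $\tau\in\V_{++}$ commute with $\J$. Since $\tau P=P\tau P$, we have $\tau\J\subseteq\V$. Conversely take $X\in\V$ and put $x=\tau^{-1/2}X\tau^{-1/2}$. We claim that $\J$ contains the spectral projections of $x$. After adding a multiple of $\tau$ to $X$, we may assume that $x$ has distinct eigenvalues $0<\lambda_1<\dots<\lambda_k$. Put $\lambda_0=0$ and $x_j=(x-\lambda_{j-1}I)_+$, and let $P_j$ be the support of $x_j$.

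Suppose that $X_j=\tau^{1/2}x_j\tau^{1/2}$ lies in $\V$, as it does for $j=1$. Its support belongs to $\mathcal P$, so it commutes with $\tau$ and therefore equals $P_j$. It follows that
\begin{equation*}
X_{j+1}=X_j-(\lambda_j-\lambda_{j-1})\tau P_j\in\V .
\end{equation*}
By induction every $P_j$ lies in $\mathcal P$, which proves the claim. Hence $x,x^2\in\J$ and $X=\tau x$. Every $x\in\J$ arises in this way, so $\J$ is closed under squaring.
\end{proof}

The following consequence is known in substance \cite{ES,LW,JL}. We prove it in the form we need.

\begin{lemma}\label{l2}
$\F$ has a linear resource destroying map if and only if $\C=\tau\J_+$ for a Jordan algebra $\J$ and a matrix $\tau>0$ commuting with $\J$. Given the map $\E$, one may take $\tau=\E(I)$, and then
\begin{equation}\label{struct}
\E(X)=\tau\,\Pi(X),\qquad\Pi(\tau x)=x\quad(x\in\J).
\end{equation}
\end{lemma}
\begin{proof}
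Given $\E$, the space $\V$ consists of its Hermitian fixed points and $\C=\V_+$. Let $\sigma\in\V_+$ have support $P$. From $0\leq\E^\dagger(\bar P)\leq I$ and $\Tr\sigma\E^\dagger(\bar P)=0$ we get $\E^\dagger(\bar P)\leq\bar P$. The two sides have the same expectation in a full rank free state, so they are equal. Thus $\E^\dagger$ fixes $P$ and $\bar P$, and $\E$ preserves the property of being supported in either of them.

For $X\geq0$ put $Y=PX\bar P+\bar PXP$. For all real $t$,
\begin{align*}
0&\leq\bar P\,\E\big((P+t\bar P)X(P+t\bar P)\big)\bar P\\
&=t\,\bar P\E(Y)\bar P+t^2\,\E(\bar PX\bar P).
\end{align*}
The linear term must vanish, and $t=1$ gives $\bar P\E(X)\bar P=\E(\bar PX\bar P)$. So Lemma~\ref{l1} applies. The matrix $\E(I)=\E(P)+\E(\bar P)$ commutes with every $P\in\mathcal P$ and dominates a full rank free state, so it can serve as $\tau$. Since $\E^\dagger$ fixes $\J$, we have $\Pi\circ\E=\Pi$ and $\Pi(\tau)=I$. Equation~(\ref{mod}) gives $\Pi(\tau x)=\Pi(x^{1/2}\tau x^{1/2})=x$ on $\J_+$, and hence on $\J$. Writing $\E(X)=\tau x$ we find $x=\Pi(X)$.

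Conversely let $\C=\tau\J_+$. Equation~(\ref{mod}) with $x=P-\bar P$, for projections $P\in\J$, shows that $z=\Pi(\tau)\in\J_{++}$ commutes with $\J$. Replacing $\tau$ by $\tau z^{-1}$ leaves $\C$ unchanged and makes $\Pi(\tau)=I$. As before $\Pi(\tau x)=x$ on $\J$. Hence $X\mapsto\tau\Pi(X)$ is positive, idempotent and trace preserving, and it maps the states onto $\F$.
\end{proof}

\section{Optimization free measures}
We call $\F$ \emph{optimization free at order} $a\neq1$ if there is a positive linear map $\Phi$, with values in matrices of any size, such that
\begin{equation}\label{free}
\mu_a(\rho)=\frac{\Tr[\Phi(\rho^a)^{1/a}]-1}{a-1}
\end{equation}
for all states $\rho>0$. At $a=1$ we ask instead that
\begin{equation}\label{free1}
\mu_1(\rho)=S(\Phi(\rho))-S(\rho)+\Tr H\rho ,
\end{equation}
where $S$ is the von Neumann entropy, $H\in\Herm$, and $\Phi$ is positive and trace preserving. The formulas of \cite{GMS,ZY,Kollas,YG} can all be written in this way. We do not assume that $\Phi$ is idempotent or that its range has any relation to $\F$.

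We say that $\F$ satisfies the \emph{Sibson identity} \cite{Sibson,SW} at order $a$ if for each state $\rho>0$ there is a free state $\rho_*>0$ such that
\begin{equation}\label{sib}
D_a(\rho|\sigma)=D_a(\rho|\rho_*)+D_a(\rho_*|\sigma)
\end{equation}
for all free $\sigma>0$.

\subsection{The closed expression}
\begin{theorem}\label{t1}
Let $\E$ be any linear resource destroying map, let $\tau=\E(I)$, and put
\begin{equation*}
\E_a(X)=\tau^{-s/2}\,\E(\tau^{s/2}X\tau^{s/2})\,\tau^{-s/2}.
\end{equation*}
For every state $\rho$ and every $a\in(0,2]$, the unique closest free state is $\rho_*\propto\E_a(\rho^a)^{1/a}$, and (\ref{sib}) holds for all $\sigma\in\F$. For $a\neq1$,
\begin{equation}\label{closed}
\mu_a(\rho)=\frac{\Tr[\E_a(\rho^a)^{1/a}]-1}{a-1}.
\end{equation}
For $a=1$, (\ref{free1}) holds with $\Phi=\E$ and $H=\E^\dagger(\log\tau)-\log\tau$.
\end{theorem}
\begin{proof}
By (\ref{struct}), $\E_a(\rho^a)=\tau^ay$ with $y=\Pi(\tau^{s/2}\rho^a\tau^{s/2})\in\J_+$. Thus $\E_a(\rho^a)^{1/a}=\tau y^{1/a}=N\rho_*$ with $N>0$ and $\rho_*\in\F$. For every $w\in\J$,
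\begin{equation}\label{key}
\Tr\rho^a\tau^sw=\Tr yw=\Tr\tau yw=N^a\Tr\rho_*^a\tau^sw .
\end{equation}
Let $\sigma=\tau x$ be free. Taking for $w$ the projection onto the kernel of $x$ shows that $\rho$ is supported within $\sigma$ exactly when $\rho_*$ is.

For $a\neq1$, the choice $w=x^s$ gives $T_a(\rho|\sigma)=N^aT_a(\rho_*|\sigma)$. For $a=1$, in the case of finite divergences, the choice $w=\log x$ gives
\begin{equation*}
D_1(\rho|\sigma)-D_1(\rho_*|\sigma)=S(\rho_*)-S(\rho)+\Tr(\rho_*-\rho)\log\tau .
\end{equation*}
In both cases the two divergences differ by a constant, which is identified by setting $\sigma=\rho_*$. This proves (\ref{sib}). The remaining claims follow because $D_a(\rho_*|\sigma)>0$ for $\sigma\neq\rho_*$.
\end{proof}

For unital channels (\ref{closed}) is the formula of \cite{Kollas}, and for general channels it is equivalent to that of \cite{YG}. The full rank assumption can be dropped. If the free states have joint support $P_0$, restrict $\E$ to that subspace and use $\tau=\E(P_0)$. For $a<1$ the same calculation, applied to $P_0\rho^aP_0$, gives (\ref{closed}) for all $\rho$. For $a\geq1$ the formulas hold when $\rho$ is supported in $P_0$, and $\mu_a(\rho)=\infty$ otherwise.

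\subsection{The converse}
We pass from the value of the measure to the Sibson identity, from that identity to a linearity property of $\C$, and from there to Lemma~\ref{l1}. Write $f(X)=X^s$ for $a\neq1$ and $f(X)=\log X$ for $a=1$.

\begin{lemma}\label{l3}
Let $\sigma\geq0$ have support $P$, let $\gamma>0$, and put $b=\bar P\gamma\bar P$. As $t\downarrow0$,
\begin{align*}
(\sigma+t\gamma)^s&=\sigma^s+t^sb^s+O(t)+O(t^{1+s}),\\
\log(\sigma+t\gamma)&=\log\sigma+\log b+\bar P\log t+O(t|\log t|).
\end{align*}
\end{lemma}
\begin{proof}
The spectral projection of $\sigma+t\gamma$ for the eigenvalues near zero is analytic in $t$, and it equals $U_t\bar PU_t^\dagger$ for a unitary $U_t=I+O(t)$ \cite{Kato}. Since $\sigma\bar P=0$,
\begin{equation*}
U_t^\dagger(\sigma+t\gamma)U_t=\big(\sigma+O(t)\big)\oplus t\big(b+O(t)\big).
\end{equation*}
The matrices $\sigma$ and $b$ are invertible on their blocks, so powers and logarithms are smooth near them. Apply the function to each block and undo the rotation.
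\end{proof}

\begin{lemma}\label{l4}
If $\F$ is optimization free at order $a\in(0,2]$, it satisfies the Sibson identity at that order.
\end{lemma}
\begin{proof}
Let $\rho>0$ and let $\rho_*$ be a closest free state. Then $\rho_*>0$. For $a\geq1$ this is because singular states are infinitely far from $\rho$. For $a<1$, let $\sigma$ be singular and free, and let $\gamma>0$ be free. By Lemma~\ref{l3}, replacing $\sigma$ by $(\sigma+t\gamma)/(1+t)$ increases $T_a$ by $t^s\Tr\rho^ab^s+O(t)$, which is positive for small $t$.

Let $a\neq1$. For $X>0$ let $h(X)$ be the maximum (if $a<1$) or minimum (if $a>1$) of $\Tr X\sigma^s$ over free $\sigma>0$. By (\ref{free}) and homogeneity,
\begin{equation*}
h(X)=\big(\Tr[\Phi(X)^{1/a}]\big)^a .
\end{equation*}
The state $\rho_*$ is optimal for both $\rho^a$ and $\rho_*^a$, so
\begin{equation*}
h(\rho^a+\rho_*^a)=h(\rho^a)+h(\rho_*^a),\qquad h(\rho_*^a)=1 .
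\end{equation*}
Consequently $\Tr Y^{1/a}$ equals one at $\Phi(\rho^a)/h(\rho^a)$, at $\Phi(\rho_*^a)$, and at a proper convex combination of the two. This function of $Y\geq0$ is strictly convex for $a<1$ and strictly concave for $a>1$ \cite{Carlen}. The two matrices therefore coincide, that is,
\begin{equation*}
\Phi(K)=0,\qquad K=\rho^a-T_a(\rho|\rho_*)\,\rho_*^a .
\end{equation*}
For any free $\sigma>0$ and small real $t$ we get $h(\sigma^a+tK)=h(\sigma^a)=1$. But $\sigma$ itself competes in this optimization, with value $1+t\Tr K\sigma^s$. Since $t$ may have either sign, $\Tr K\sigma^s=0$, which is (\ref{sib}).

For $a=1$ use
\begin{equation*}
h(\rho)=\min_{\sigma\in\F_{++}}(-\Tr\rho\log\sigma)=S(\Phi(\rho))+\Tr H\rho .
\end{equation*}
The state $\rho_*$ is optimal at both ends of the segment from $\rho$ to $\rho_*$, so $h$ is affine on it. Strict concavity of $S$ gives $\Phi(K)=0$ for $K=\rho-\rho_*$. For free $\sigma>0$ and small real $t$,
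\begin{equation*}
S(\sigma)+t\Tr HK=h(\sigma+tK)\leq S(\sigma)-t\Tr K\log\sigma .
\end{equation*}
Hence $\Tr K\log\sigma$ does not depend on $\sigma$. So $\Tr K(\log\sigma-\log\rho_*)=0$, which is (\ref{sib}).
\end{proof}

Let $\A$ be the affine hull of $f(\C_{++})$ and let $\W$ be the linear space parallel to it. For $a\neq1$ the set $f(\C_{++})$ is a cone, so $\A=\W$.

\begin{lemma}\label{l5}
Suppose that $\F$ satisfies the Sibson identity at order $a\in(0,2]$. Then $\C=\V_+$ and $\dim\W=\dim\V$, and a matrix $X>0$ lies in $\V$ if and only if $f(X)\in\A$.
\end{lemma}
\begin{proof}
The map $f$ is a real analytic diffeomorphism from $\Herm_{++}$ onto a convex open set, namely $\Herm_{++}$ or $\Herm$. The cone $\C_{++}$ contains an open part of the connected set $\V_{++}$. By the identity theorem $f(\V_{++})\subseteq\A$, and so $\dim\V\leq\dim\W$.

Equation~(\ref{sib}) says that
\begin{equation}\label{orth}
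\rho^a-(N\rho_*)^a\perp\W ,
\end{equation}
where $N=T_a(\rho|\rho_*)^{1/a}$ for $a\neq1$ and $N=1$ for $a=1$. By homogeneity, every $X>0$ has the same orthogonal projection on $\W$ as $\omega^a$ for some $\omega\in\V_{++}$. These projections fill an open subset of $\W$. A smooth map from a space of smaller dimension cannot cover an open set, so $\dim\W=\dim\V$.

It follows that $f(\V_{++})$ is open in $\A$. The identity theorem, applied to $f^{-1}$ on the convex set $\A\cap f(\Herm_{++})$, shows that $f^{-1}$ maps all of this set into $\V$.

Finally let $\rho\in\V_{++}$ be a state. Since $f(\rho)\in\A$, relation (\ref{orth}) extends (\ref{sib}) to $\sigma=\rho$. This gives $0=D_a(\rho|\rho_*)+D_a(\rho_*|\rho)$, so $\rho=\rho_*$ is free. Taking closures gives $\C=\V_+$.
\end{proof}

\begin{theorem}\label{t2}
For each $a\in(0,2)$ the following are equivalent.
\begin{enumerate}[i)]
\item $\F$ is optimization free at order $a$.
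\item $\F$ satisfies the Sibson identity at order $a$.
\item $\C=\tau\J_+$ for a Jordan algebra $\J$ and a matrix $\tau>0$ commuting with $\J$.
\item $\F$ has a linear resource destroying map.
\end{enumerate}
In particular, a closed expression at one order below $2$ implies one at every order.
\end{theorem}
\begin{proof}
Lemma~\ref{l2}, Theorem~\ref{t1} and Lemma~\ref{l4} give iii)$\Rightarrow$iv)$\Rightarrow$i)$\Rightarrow$ii). Assume ii). Take $\sigma\in\V_+$ with support $P$ and $\gamma\in\V_{++}$, and put $b=\bar P\gamma\bar P$. By Lemma~\ref{l5}, $f(\sigma+t\gamma)$ lies in the closed set $\A$ for all $t>0$. We let $t\downarrow0$ and use Lemma~\ref{l3}.

If $0<s<1$, the limit gives $\sigma^s\in\A$. Subtracting $\sigma^s$ and dividing by $t^s$ then gives $b^s\in\A$.

If $-1<s<0$, dividing by $t^s$ gives $b^s\in\A$. Subtracting $t^sb^s$ from $f(\sigma+t\gamma)$ then gives $\sigma^s\in\A$, because $t^{1+s}\to0$.

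If $s=0$, dividing $f(\sigma+t\gamma)-f(\gamma)$ by $\log t$ gives $\bar P\in\W$. Subtracting $\bar P\log t$ from $f(\sigma+t\gamma)$ then gives $\log\sigma+\log b\in\A$.

The supports of $\sigma$ and $b$ are complementary, so in every case $\sigma+b>0$ and $f(\sigma+b)=f(\sigma)+f(b)\in\A$. By Lemma~\ref{l5}, $\sigma+b\in\V$, and hence $\bar P\gamma\bar P\in\V$. Since $\V_{++}$ spans $\V$, Lemma~\ref{l1} applies, and $\C=\V_+=\tau\J_+$.
\end{proof}

\subsection{The exceptional order}
At $a=2$ the error $O(t^{1+s})$ no longer tends to zero, and the answer changes.

\begin{theorem}\label{t3}
The following are equivalent.
\begin{enumerate}[i)]
\item $\F$ is optimization free at order $2$.
\item $\F$ satisfies the Sibson identity at order $2$.
\item $\C=g\J_+g^\dagger$ for a Jordan algebra $\J$ and an invertible matrix $g$.
\end{enumerate}
In this case $g$ can be chosen with $\Pi(g^\dagger g)=I$, and then for every state $\rho$
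\begin{equation}\label{two}
\mu_2(\rho)=\Tr\sqrt{\Pi\big(g^{-1}\rho^2(g^\dagger)^{-1}\big)}-1 .
\end{equation}
\end{theorem}
\begin{proof}
Lemma~\ref{l4} gives i)$\Rightarrow$ii). Assume ii), take any free $\gamma>0$ and put $g=\gamma^{1/2}$. By Lemma~\ref{l5} the spaces $\J=g^{-1}\V g^{-1}$ and $\J'=g\A g$ have equal dimension, and inversion maps $\J_{++}$ into $\J'$. This is the situation of \cite{Jensen}. Since $I\in\J$, we have $(I+tx)^{-1}\in\J'$ for $x\in\J$ and small $t$. Expanding in $t$ gives $x,x^2\in\J'$. Hence $\J=\J'$ is a Jordan algebra, and $\C=\V_+=g\J_+g$.

Assume iii). Replacing $g$ by $g\,\Pi(g^\dagger g)^{-1/2}$ preserves $\C$ and, by (\ref{mod}), makes $\Pi(g^\dagger g)=I$. The free states are then the matrices $gxg^\dagger$ with $x\in\J_+$ and $\Tr x=1$. For $\rho>0$ let $y\in\J_{++}$ be the square root in (\ref{two}). Only $x>0$ gives a finite distance. Since $x^{-1}\in\J$, the Cauchy--Schwarz inequality yields
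\begin{equation*}
T_2(\rho|gxg^\dagger)=\Tr y^2x^{-1}\geq(\Tr y)^2 ,
\end{equation*}
with equality at $x=y/\Tr y$. This proves (\ref{two}) for $\rho>0$, and hence i). The formula extends to singular $\rho$ because $\mu_2$ is convex and lower semicontinuous, and therefore continuous along segments.
\end{proof}

\subsection{Additivity and the choice of distance}
Complete positivity plays no part in the closed expression, but it decides additivity. Testing the tensor square of an optimizer for stationarity is a method we take from \cite{RT,BRT}. A related two-copy criterion for channels appears in \cite{XF}.

\begin{theorem}\label{t4}
Let $\E$ be a linear resource destroying map and let $a\in(0,2)$. Let $\F_2$ be the convex hull of the products of two free states. Then
\begin{equation*}
\min_{\omega\in\F_2}D_a(\rho\otimes\rho|\omega)=2\min_{\sigma\in\F}D_a(\rho|\sigma)
\end{equation*}
for all $\rho$ if and only if $\E$ is completely positive.
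\end{theorem}
\begin{proof}
If $\E$ is completely positive, then $\E\otimes\E$ is a resource destroying map for a set containing $\F_2$. By Theorem~\ref{t1} the closest state in that set is $\rho_*\otimes\rho_*$, which lies in $\F_2$.

Suppose that $\E$ is not completely positive. If $\J$ were closed under $i[\cdot,\cdot]$, then $\J+i\J$ would be a $*$-algebra with conditional expectation $\Pi$, and $\E=\tau^{1/2}\Pi(\cdot)\tau^{1/2}$ would be completely positive. So there are $y\in\J$ and a projection $P\in\J$ with $v=i[P,y]\notin\J$. Putting $B=Py\bar P$, we have $v=i(B-B^\dagger)$ and
\begin{equation*}
u=B+B^\dagger=y-PyP-\bar Py\bar P\in\J .
\end{equation*}

Fix $\lambda=e^\theta>1$ and let $\omega=\tau(\lambda P+\bar P)$. Choose $K\in\Herm$ orthogonal to $\tau^s\J$ but not to $\tau^sv$, and small enough that $X=\omega^a+K>0$. Then $\E_a(X)=\omega^a$, so the state $\rho\propto X^{1/a}$ has $\rho_*\propto\omega$. Moreover $\Tr X\tau^su=0$ and $\Tr X\tau^sv\neq0$, so $\beta=\Tr X\tau^sB$ is imaginary and nonzero.

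The curve $\omega_\epsilon=\omega\otimes\omega+\epsilon\,\tau u\otimes\tau u$ has constant trace. For small real $\epsilon$ it lies in the cone of $\F_2$, being the average of the two products $(\omega\pm\delta\tau u)\otimes(\omega\pm\delta'\tau u)$ with $\delta\delta'=\epsilon$. The matrix $\tau$ commutes with $P$ and $B$. The divided difference formula \cite{Bhatia} therefore gives the derivative of $f(\omega_\epsilon)$ at zero as
\begin{equation*}
(\tau^s\otimes\tau^s)\big(c_1B\otimes B+c_2B\otimes B^\dagger\big)+\text{h.c.},
\end{equation*}
where $c_1=\frac{f(\lambda^2)-f(1)}{\lambda^2-1}$ and $c_2=f'(\lambda)$. Hence
\begin{equation*}
\frac{d}{d\epsilon}\Tr\big[(X\otimes X)f(\omega_\epsilon)\big]\Big|_{\epsilon=0}=2(c_2-c_1)|\beta|^2 .
\end{equation*}
The ratio $c_1/c_2$ equals $\sinh(s\theta)/(s\sinh\theta)$, or $\theta/\sinh\theta$ when $s=0$. It is less than one since $|s|<1$. The derivative is thus nonzero, so $\rho_*\otimes\rho_*$ is not optimal in $\F_2$.
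\end{proof}

The failure is a strict subadditivity, so it persists for every larger set of two-copy free states.

One may also ask whether another quantum R\'enyi divergence, such as the sandwiched one, could replace $D_a$ in (\ref{sib}). The theory of coherence already rules this out.

\begin{theorem}\label{t5}
Let $d\geq3$ and $a\in(0,2]$. Let $D$ be a real function on pairs of full rank states that is invariant under joint unitary conjugation and equals $D_a$ on commuting pairs. If the diagonal states satisfy the Sibson identity for $D$, then $D=D_a$.
\end{theorem}
\begin{proof}
Fix $\rho$. Put $F(\sigma)=e^{(a-1)D(\rho|\sigma)}$ for $a\neq1$ and $F(\sigma)=-S(\rho)-D(\rho|\sigma)$ for $a=1$. By unitary invariance the Sibson identity holds in every orthonormal basis. For the rank one projections $P_i$ of a basis it gives
\begin{equation*}
F\Big(\sum_i\sigma_iP_i\Big)=\sum_ic_if(\sigma_i),\qquad c_i>0 .
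\end{equation*}
For $a=1$ a possible additive constant is seen to vanish by evaluating at $I/d$.

The states $tP_1+\frac{1-t}{d-1}\bar P_1$ depend on the basis only through $P_1$, and the functions $f(t)$ and $f(\frac{1-t}{d-1})$ are linearly independent. So each coefficient depends only on its own projection, $c_i=c(P_i)$. The sum $\sum_ic(P_i)=F(I/d)/f(1/d)$ is the same for all bases.

Gleason's theorem \cite{Gleason} states that for $d\geq3$ a nonnegative function with this property has the form $c(P)=\Tr GP$ with $G\geq0$. Thus $F(\sigma)=\Tr Gf(\sigma)$ for all $\sigma$. The matrices $f(\sigma)$ span $\Herm$, so $G$ is unique, and it commutes with every unitary that commutes with $\rho$. It is therefore diagonal in an eigenbasis of $\rho$, and the values on commuting pairs give $G=\rho^a$.
\end{proof}

\section{Resource theories of imaginarity, superposition and measurements}
\subsection{Imaginarity and athermality}
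The real states are the image of $\mathrm{Re}\,X=(X+X^T)/2$, which is positive but not completely positive. Theorem~\ref{t1} gives
\begin{equation*}
N_a(\rho)=\Tr\big[(\mathrm{Re}\,\rho^a)^{1/a}\big].
\end{equation*}
The two resources left open in \cite{Kollas} can also be treated together. If $\gamma_B>0$ is a Gibbs state other than the maximally mixed one, the map $\rho_{AB}\mapsto\mathrm{Re}\,\rho_A\otimes\gamma_B$ is neither unital nor completely positive, and
\begin{equation*}
N_a(\rho_{AB})=\Tr\Big[\big(\mathrm{Re}\Tr_B[\rho_{AB}^a(I\otimes\gamma_B^{1-a})]\big)^{1/a}\Big].
\end{equation*}

\subsection{Superposition}
Here the free states are the mixtures of $d$ linearly independent unit vectors $|c_i\rangle$, which are not all orthogonal \cite{TKEP}. Let $g$ have these vectors as columns and let $\J$ be the diagonal matrices. Then $\C=g\J_+g^\dagger$ and $\Pi(g^\dagger g)=I$. In terms of the dual basis, defined by $\langle c_i^\perp|c_j\rangle=\delta_{ij}$, Theorem~\ref{t3} gives the faithful, convex and strongly monotone measure
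\begin{equation*}
\mu_2(\rho)=\sum_i\big\|\rho|c_i^\perp\rangle\big\|-1 .
\end{equation*}
This theory has no linear resource destroying map. Otherwise the $d$-dimensional algebra of Lemma~\ref{l2} would be spanned by the supports $|c_i\rangle\langle c_i|$. Then $I=gLg^\dagger$ for a diagonal $L$, so $g^\dagger g=L^{-1}$ and the vectors would be orthogonal. By Theorem~\ref{t2}, superposition is optimization free at order $2$ and at no smaller order.

\subsection{Coarse grained and fine grained measurements}
Let $\F$ have a linear resource destroying map, and let $\F'\subseteq\F$ be another free set, with measure $\mu_a'$. Minimizing (\ref{sib}) over $\F'$ gives
\begin{equation*}
\mu_a'(\rho)=\mu_a(\rho)+N_a(\rho)\,\mu_a'(\rho_*).
\end{equation*}
Take for $\F$ the states diagonal in a basis, and for $\F'$ those which are also constant on the blocks of a partition. The identity then gives the exact gap in the inequality between fine and coarse grained measurements in \cite{Kollas}. The gap vanishes if and only if the diagonal of $\rho^a$ is constant on each block.

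\section{Discussion and conclusions}
We have determined all finite dimensional convex resource theories in which the Tsallis based measure has a closed expression of the form (\ref{free}) or (\ref{free1}), over the whole range $0<a\leq2$. Below order $2$ the criterion is the existence of a linear resource destroying map. At order $2$ an invertible filter is allowed as well.

The classification also rules theories out. By Lemmas~\ref{l4} and \ref{l5}, a closed expression at any order requires $\C=\V_+$. This excludes every proper free set with nonempty interior, such as the separable states, the states with positive partial transpose and the stabilizer polytope. The condition $\C=\V_+$ is not sufficient. If $I/d$ is free, Theorem~\ref{t2} and the proof of Theorem~\ref{t3} with $\gamma=I/d$ show that $\V$ must itself be closed under squaring. For the two-qubit states with maximally mixed first marginal, $\V$ contains $(I+Z)\otimes Z$, where $Z$ is a Pauli matrix, but not its square.

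These negative statements concern expressions of the stated form that hold for all states. They do not exclude formulas of another shape, or formulas for special families of states. Two questions remain open. One is whether the converse is stable, so that an approximate closed expression implies an approximate resource destroying map. The other is whether it holds in infinite dimensions, where the dimension count of Lemma~\ref{l5} is unavailable.

\begin{thebibliography}{99}
\bibitem{CG} E. Chitambar and G. Gour, Rev. Mod. Phys. \textbf{91}, 025001 (2019).
\bibitem{HG} A. Hickey and G. Gour, J. Phys. A \textbf{51}, 414009 (2018).
\bibitem{TKEP} T. Theurer, N. Killoran, D. Egloff, and M. B. Plenio, Phys. Rev. Lett. \textbf{119}, 230401 (2017).
\bibitem{GMS} G. Gour, I. Marvian, and R. W. Spekkens, Phys. Rev. A \textbf{80}, 012307 (2009).
\bibitem{ZY} H. Zhao and C.-s. Yu, Sci. Rep. \textbf{8}, 299 (2018).
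\bibitem{Kollas} N. K. Kollas, \emph{Optimization free measures of quantum resources}, arXiv:1711.10889.
\bibitem{YG} G. Yoeli and G. Gour, \emph{Instability as a quantum resource}, arXiv:2602.18323.
\bibitem{ES} E. G. Effros and E. St{\o}rmer, Math. Scand. \textbf{45}, 127 (1979).
\bibitem{LW} L. van Luijk and H. Wilming, \emph{Sufficiency and Petz recovery for positive maps}, arXiv:2604.08380.
\bibitem{JL} A. Jen\v{c}ov\'a and L. van Luijk, \emph{Sufficient positive maps between von Neumann algebras: R\'enyi divergences}, arXiv:2608.28510.
\bibitem{Nagaoka} H. Nagaoka, \emph{Information-geometrical characterization of statistical models which are statistically equivalent to probability simplexes}, arXiv:1701.07736.
\bibitem{Jensen} S. T. Jensen, Ann. Statist. \textbf{16}, 302 (1988).
\bibitem{VP} V. Vedral and M. B. Plenio, Phys. Rev. A \textbf{57}, 1619 (1998).
\bibitem{Petz} D. Petz, Rep. Math. Phys. \textbf{23}, 57 (1986).
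\bibitem{LHL} Z.-W. Liu, X. Hu, and S. Lloyd, Phys. Rev. Lett. \textbf{118}, 060502 (2017).
\bibitem{Gour} G. Gour, Phys. Rev. A \textbf{95}, 062314 (2017).
\bibitem{Sibson} R. Sibson, Z. Wahrscheinlichkeitstheorie verw. Geb. \textbf{14}, 149 (1969).
\bibitem{SW} N. Sharma and N. A. Warsi, Phys. Rev. Lett. \textbf{110}, 080501 (2013).
\bibitem{Kato} T. Kato, \emph{Perturbation Theory for Linear Operators} (Springer, 1976), Chap.~II.
\bibitem{Carlen} E. A. Carlen, \emph{Trace inequalities and quantum entropy: an introductory course}, Contemp. Math. \textbf{529}, 73 (2010).
\bibitem{RT} R. Rubboli and M. Tomamichel, \emph{New additivity properties of the relative entropy of entanglement and its generalizations}, arXiv:2211.12804.
\bibitem{BRT} S. Beigi, R. Rubboli, and M. Tomamichel, \emph{Additivity of quantum relative entropies as a single-copy criterion}, arXiv:2507.05696.
\bibitem{XF} Y. Xu and K. Fang, \emph{Finite attainment and efficient computation of regularized quantum channel relative entropy}, arXiv:2611.02425.
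\bibitem{Bhatia} R. Bhatia, \emph{Matrix Analysis} (Springer, 1997), Theorem~V.3.3.
\bibitem{Gleason} A. M. Gleason, J. Math. Mech. \textbf{6}, 885 (1957).
\end{thebibliography}
\end{document}
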